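\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{\bf Coupled-mode equations and gap solitons in two dimensions for an arbitrary periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify coupled-mode equations for the two-dimensional Gross--Pitaevskii equation with an {\em arbitrary} bounded periodic potential, at the edge of an open gap or in a gap that opens under a perturbation. We assume no separability, no symmetry, no simplicity of the Bloch eigenvalues and no non-degeneracy of the effective mass. The size of the solitons is set by a rational exponent, which measures the largest parallelogram in a sublevel set of the band function. All gap solitons of this size are asymptotically finite sums of wave packets whose envelopes solve coupled-mode equations with {\em rational symbols}. Unless the relevant band edge is purely conical, these equations have nonzero solutions, and the ground states are single wave packets. At regular edges, non-degenerate envelopes persist without reversibility. The uniform error is then $O(\e)$, which improves the bound $O(\e^{5/6})$ of Dohnal, Pelinovsky and Schneider and is sharp for every non-constant potential. We also construct a smooth potential whose coupled-mode equation has order four.
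\end{abstract}

\section{Introduction}

A periodic medium forbids linear waves in certain frequency intervals, and a nonlinearity can trap waves at these frequencies. Such localized states occur in photonic lattices and in Bose--Einstein condensates. The standard model is the Gross--Pitaevskii equation
\[
iE_t=-\nabla^2E+V(x)E+\sigma|E|^2E,\qquad x\in\R^2,\quad\sigma=\pm1 .
\]
Standing waves $E=\phi(x)e^{-i\omega t}$ satisfy
\begin{equation}\label{stat}
\nabla^2\phi+\omega\phi=V\phi+\sigma|\phi|^2\phi .
\end{equation}
Nonzero solutions $\phi\in H^1(\R^2)$ with $\omega$ in a spectral gap are called {\em gap solitons}. Variational methods give their existence \cite{AL,HKS,Pa} but say little about their shape. Near a band edge, the shape is expected to be a sum of slowly modulated Bloch waves whose envelopes solve coupled-mode equations \cite{SY}.

Dohnal, Pelinovsky and Schneider \cite{DPS} justified this picture in the first gap, of width $O(\e)$, of a separable even potential. Given a reversible and non-degenerate solution of the coupled-mode equations, they obtained a gap soliton of amplitude $O(\e^{1/2})$ with a uniform error $O(\e^{5/6})$. Their computations suggested the error $O(\e)$. Dohnal and Uecker \cite{DU} removed separability. They kept the other three hypotheses, and assumed that the band functions are analytic at the edge and have definite Hessians there. Higher-order expansions at a simple edge of an even potential were obtained in \cite{IW}, and Maxwell's equations with $\mathcal{PT}$-symmetry were treated in \cite{DR}.

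All these works need a non-degenerate effective mass. Tao and Yang \cite{TY} recently proved this property for the open gaps of a generic potential. It does not hold for every potential, as we shall see. When it fails, even the width of the envelope has to be determined.

In this paper we consider
\[
V=V_0+\e V_1,\qquad \omega=\omega_0+\e\Omega,\qquad L_0=-\nabla^2+V_0,
\]
where $V_0,V_1$ are any real bounded functions, $2\pi$-periodic in $x_1$ and $x_2$. Our standing assumption is that $\omega$ approaches the spectrum from inside a gap:
\begin{equation}\label{G}
\omega_0\in\spec L_0,\qquad \dist\big(\omega_0+\e\Omega,\ \spec(L_0+\e V_1)\big)\ge c_0\e\quad(0<\e<\e_0),
\end{equation}
with $c_0>0$. This covers every edge of an open gap ($V_1=0$, $\Omega=\pm1$) and the bifurcation of \cite{DPS}.

Our strategy is to read the scaling off the geometry of the band. Take the band next to the gap, above it if $\sigma=-1$ and below it if $\sigma=1$. If this band does not reach $\omega_0$, there are no small solitons. Otherwise, the largest parallelogram on which it stays within $t$ of $\omega_0$ has area $\asymp t^\gamma$, with $\gamma\in(0,2]$ rational. We have $\gamma\le1$ at every edge of an open gap, $\gamma=1$ in \cite{DPS,DU}, and $\gamma=2$ only for conical contact. We prove the following.
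\begin{itemize}
\item Solutions with $\int|\phi|^4=O(\e^{2-\gamma})$ are asymptotically finite sums of coupled-mode wave packets (Theorem \ref{T1}). For $\gamma=2$ we also require $\phi=O(\e^{1/2})$.
\item If $\gamma<2$, then, with no further hypothesis, the coupled-mode equations have a nonzero solution, the ground states of \eqref{stat} are single wave packets, and their power is $\int|\phi|^2\asymp\e^{1-\gamma}$ (Theorem \ref{T2}).
\item Non-degenerate envelopes persist without any symmetry, also at degenerate, multiple or conical edges, provided the opposite edge is not flatter (Theorem \ref{T3}). At regular edges, such as those of \cite{DPS}, the uniform error is $O(\e)$, and this is sharp (Theorem \ref{T4}).
\end{itemize}

The main tool is a refined Fourier restriction estimate for sublevel sets. It develops the convolution argument of Fefferman \cite{Fe}. Parallelogram conditions in restriction theory are due to Oberlin \cite{Ob}, tame geometry was applied to oscillatory integrals in \cite{BGZZ}, and restriction estimates were applied to ground states of a constant-coefficient equation in \cite{LW}. Deriving compactness from a refined estimate follows the pattern of \cite{MV}. We also use a variant of two-scale convergence \cite{Al}, the dual variational method \cite{AL} and the variational Lyapunov--Schmidt reduction \cite{AB}.

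Section \ref{S2} collects the spectral theory and Section \ref{S3} proves the restriction estimates. The coupled-mode equations are constructed in Section \ref{S4} and justified in Section \ref{S5}. Section \ref{S6} treats persistence. Section \ref{S7} constructs a degenerate edge, and Section \ref{S8} lists what remains open.

\section{Floquet--Bloch theory for arbitrary potentials}\label{S2}

With $\phi=\sqrt\e\,u$, problem \eqref{stat} becomes
\begin{equation}\label{eq}
H_\e u=N(u):=|u|^2u,\qquad H_\e=-\sigma\e^{-1}\big(L_0-\omega_0+\e(V_1-\Omega)\big).
\end{equation}
By \eqref{G}, the operators $K_\e=H_\e^{-1}$ are uniformly bounded from $L^2$ to $H^2$. The operators $B^\pm_\e=\max(\pm K_\e,0)^{1/2}$ are uniformly bounded from $L^2$ to $H^1$.

The Bloch transform $\tilde u(k,x)=\sum_{l\in\Z^2}\hat u(k+l)e^{il\cdot x}$ decomposes these operators into fibres $H_\e(k)$, $K_\e(k)$, etc. The fibres act on $L^2_{\rm per}$, which we equip with the normalized measure. Let $\lambda_1(k)\le\lambda_2(k)\le\dots$ be the eigenvalues of $L_0(k)=-(\nabla+ik)^2+V_0$. They are Lipschitz and $\Z^2$-periodic. Put $\lambda_0=-\infty$.

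The number $b$ of bands below $\omega$ does not depend on $\e$, so $\lambda_b\le\omega_0\le\lambda_{b+1}$. For $\sigma=-1$ put $m_+=\lambda_{b+1}-\omega_0$ and $m_-=\omega_0-\lambda_b$. For $\sigma=1$ interchange the two. The least positive eigenvalue of $\pm H_\e(k)$ is $m_\pm(k)/\e+O(1)$ and is at least $c_0$. Hence
\begin{equation}\label{least}
\text{the least positive eigenvalue of }\pm H_\e(k)\text{ is }\asymp1+m_\pm(k)/\e .
\end{equation}

\begin{proposition}[{\cite[Theorem 2.1]{FK}}]\label{PFK}
For a bounded real periodic potential on $\R^2$, each band function attains its global maximum and its global minimum at finitely many points modulo $\Z^2$.
\end{proposition}

Thus $\cZ=\{k:\omega_0\in\spec L_0(k)\}$ is finite modulo $\Z^2$. Fix a translate $\mathbb B$ of $[0,1]^2$ whose boundary avoids $\cZ$. Let $S^\pm_t=\{k\in\mathbb B:m_\pm(k)\le t\}$, and let $a_\pm(t)$ be the supremum of the areas of the parallelograms contained in $S_t^\pm$.

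We call globally subanalytic sets and functions {\em definable}. This class contains the semialgebraic sets and the analytic functions on compact boxes, and it is closed under Boolean operations and projections. We use the Puiseux expansion and the $C^2$ cell decomposition in the following form.

\begin{proposition}[see \cite{DM}]\label{Pomin}
(i) A positive definable function on $(0,t_0)$ equals $ct^\gamma(1+o(1))$ as $t\to0$, with $c>0$ and $\gamma\in\mathbb Q$.

(ii) For a definable family of compact subsets of $\R^2$ there is $N_0$ with the following properties. Each member has at most $N_0$ components. Its boundary consists of at most $N_0$ points, vertical segments and graphs of convex or concave functions. Up to a null set, it is a disjoint union of at most $N_0$ {\em cells}
\begin{equation}\label{cell}
S=\{(s,\xi_2):s\in I,\ g(s)<\xi_2<g(s)+h(s)\}
\end{equation}
contained in it, where $I$ is an open interval, $g\in C^2$, $h>0$, and $g'$ and $h$ are monotone. Each line meets each cell in at most $N_0$ intervals.
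\end{proposition}

\begin{lemma}\label{Lgamma}
If $m_\pm$ has a zero, then $a_\pm(t)\asymp t^{\gamma_\pm}$ as $t\to0$, with $\gamma_\pm\in(0,2]$ rational. If it has a zero at which $m_\mp\ne0$, then $\gamma_\pm\le1$. If $\gamma_\pm=2$, then $m_\pm(k)\ge c\dist(k,\cZ)$.
\end{lemma}

\begin{proof}
Locally, a band function is an ordered root of a polynomial with analytic coefficients. So $m_\pm|_{\mathbb B}$ and $a_\pm$ are definable. The set $S_t^\pm$ shrinks to a finite set and contains a disc of radius $ct$, which gives the first claim.

At a zero $k_0$ with $m_\mp(k_0)\ne0$, all bands through $(k_0,\omega_0)$ lie on one side of $\omega_0$. Their sum is analytic and extremal at $k_0$. Hence $m_\pm\le C|k-k_0|^2$ and $\gamma_\pm\le1$.

If the last inequality fails, the Lipschitz property gives a zero $k_0$ and a direction $e$ with $m_\pm(k_0+se)=o(s)$ along a sequence $s\downarrow0$. By Proposition \ref{Pomin}(i) this holds for all $s\downarrow0$. Then $S_t^\pm$ contains a rectangle $\Lambda t\times ct$, for any $\Lambda$ and small $t$. So $\gamma_\pm<2$.
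\end{proof}

Put $\gamma_\pm=\infty$ if $m_\pm$ has no zero, and write $\gamma=\gamma_+$. If $\gamma=\infty$, then $K_\e\le C\e$, and a solution of \eqref{eq} obeys $\int|u|^4\le C\e\int|u|^6$. In that case $\|\phi\|_\infty\ge c$ for every gap soliton. {\em From now on we assume $\gamma<\infty$.}

We shall need the Schur complement. Fix $k_0\in\R^2$, let $\Pi$ be the orthogonal projection onto $E=\ker(L_0(k_0)-\omega_0)$, and let $\Pi'=1-\Pi$. Put $\cL=\e H_\e(k)$. For $(k,\e)$ near $(k_0,0)$, the operator $\cL'=\Pi'\cL\Pi'$ is invertible on $E^\perp$. The operators $\cE=\Pi-(\cL')^{-1}\Pi'\cL\Pi$ and $M=\Pi\cL\cE$ on $E$ are analytic in $(k,\e)$. Moreover, $\cL$ is invertible exactly when $M$ is, and then
\begin{equation}\label{schur}
\cL^{-1}=\cE M^{-1}\cE^*+(\cL')^{-1}\Pi' .
\end{equation}
Since $\e M^{-1}=\Pi K_\e(k)\Pi$ is bounded, we obtain
\begin{equation}\label{schur2}
K_\e(k)=\e M(k,\e)^{-1}\Pi+O(|k-k_0|+\e)\quad\text{from }L^2_{\rm per}\text{ to }H^2_{\rm per}.
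\end{equation}

\section{Restriction estimates near the band edges}\label{S3}

We first show that a cell behaves, for the $L^4$ norm, like its largest parallelogram.

\begin{lemma}\label{Lcell}
Suppose that a cell \eqref{cell} contains no parallelogram of area greater than $a$. Then vertical lines cut it into {\em caps} $D$, each contained in a parallelogram of area $10a$, with the following property. If $F$ is supported in $S$ and $\|F\|_{L^2}\le1$, then
\begin{equation}\label{r1}
\|\check F\|_{L^4}^4\le Ca\sup_D\|F\|_{L^2(D)},
\end{equation}
and, for every $\eta>0$,
\begin{equation}\label{r2}
a^{-1/4}\|\check F\|_{L^4}\le C\eta^{1/4}+C\eta^{-2}\Big(a^{-1/2}\sup_D\|(1_DF)^\vee\|_\infty\Big)^{1/2}.
\end{equation}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
After a reflection, $h$ is non-decreasing. For $j,\nu\in\Z$ put $d_j=4^j/(8a)$, $\ell_j=4a2^{-j}$ and
\[
I_j=\{s:2^j\le h(s)<2^{j+1}\},\qquad I_{j\nu}=\{s\in I_j:\nu d_j\le g'(s)<(\nu+1)d_j\}.
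\]
These sets are intervals. On a subinterval of $I_{j\nu}$ of length at most $\ell_j$, we have $0\le g-g_0\le d_j\ell_j=2^{j-1}$ for an affine function $g_0$. If the length were $\ell_j$, then $S$ would contain the parallelogram $2^{j-1}<\xi_2-g_0(s)<2^j$ of area $2a$. So $|I_{j\nu}|\le\ell_j$, and the cap $D_{j\nu}=S\cap(I_{j\nu}\times\R)$ lies in a parallelogram of area $10a$.

For $s'\le s$, with $s\in I_j$ and $s'\in I_{j'}$, define the weight
\[
\rho(s,s')=2^{(j-j')/2}\big(1+|g'(s)-g'(s')|/d_j\big).
\]
For $z\in\R^2$ let $S_z=\{\xi\in S\cap(z-S):\xi_1\ge z_1/2\}$. We claim that
\begin{equation}\label{weight}
\int_{S_z}\rho(\xi_1,z_1-\xi_1)\,d\xi\le Ca .
\end{equation}
We may assume $S_z\ne\emptyset$, so that $z_1/2\in I_{j_0}$ for some $j_0$. For $\xi\in S_z$ write $s=\xi_1$ and $s'=z_1-s$. Then $j'\le j_0\le j$. The function $\Gamma(s)=g(s)+g(z_1-s)$ is monotone for $s\ge z_1/2$, and $s$ belongs to the interval
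\[
J_j=\{s\in I_j:\ s\ge z_1/2,\ z_1-s\in I,\ 0<z_2-\Gamma(s)<2^{j+2}\}.
\]
Thus $\int_{J_j}|\Gamma'|\le2^{j+2}$. Where $|\Gamma'|\le d_j$ we have $|g'(s)-g'(z_1/2)|\le d_j$, so this part of $J_j$ has length at most $2\ell_j$. Consequently
\[
\int_{J_j}(1+|\Gamma'|/d_j)\,ds\le2\ell_j+2^{j+3}/d_j=72a2^{-j}.
\]
The vertical section of $S_z$ over $s$ has length at most $h(s')<2^{j'+1}$. The integral in \eqref{weight} is therefore at most $144a\sum_{j\ge j_0}2^{(j_0-j)/2}$, as claimed.

We have $|F*F(z)|\le2\int_{S_z}|F(\xi)F(z-\xi)|\,d\xi$. The Cauchy--Schwarz inequality and \eqref{weight} give
\[
\|F*F\|_{L^2}^2\le Ca\iint_{\xi_1'\le\xi_1}\frac{|F(\xi)|^2|F(\xi')|^2}{\rho(\xi_1,\xi_1')}\,d\xi\,d\xi' .
\]
For fixed $\xi'$, the integral of $|F(\xi)|^2/\rho$ is at most
\[
C\sum_{j\ge j'}2^{(j'-j)/2}\sum_\nu\frac{\|F\|^2_{L^2(D_{j\nu})}}{1+|\nu-g'(\xi_1')/d_j|}\le C\sup_D\|F\|_{L^2(D)},
\]
by Cauchy--Schwarz in $\nu$. This proves \eqref{r1}.

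At most $\eta^{-2}$ caps satisfy $\|F\|_{L^2(D)}>\eta$. Estimate each of them by interpolation between $L^2$ and $L^\infty$, and apply \eqref{r1} to the rest of $F$. This proves \eqref{r2}.
\end{proof}

From now on we use the scaled norms and inner product
\[
\|u\|_r^r=\e^\gamma\int_{\R^2}|u|^r\,dx,\qquad\langle u,v\rangle=\e^\gamma\int_{\R^2}u\bar v\,dx .
\]
Unscaled norms are written $\|\cdot\|_{L^r}$ and $\|\cdot\|_{H^s}$.

\begin{lemma}\label{LB}
For $1\le\Lambda\le1/\e$,
\[
\|B_\e^+w\|_4\le C\|w\|_2,\qquad\|B_\e^+1_{[\Lambda,\infty)}(H_\e)w\|_4\le C\Lambda^{(\gamma-2)/4}\|w\|_2 .
\]
If $\gamma_-\ge\gamma$, the same bounds hold for $B_\e^-$ and $-H_\e$.
\end{lemma}

\begin{proof}
Let $u$ be in the range of $1_{(0,\Lambda]}(H_\e)$. By \eqref{least}, $\hat u$ is supported in $S^+_{C\Lambda\e}+\Z^2$. Also $\|u\|_{H^2}\le C\|u\|_{L^2}$, so that $\sum_l\|\hat u\|_{L^2(\mathbb B+l)}\le C\|u\|_{L^2}$. Applying \eqref{r1} to each translate of each cell gives $\|u\|_4\le C\Lambda^{\gamma/4}\|u\|_2$.

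The part of $B_\e^+w$ with $\Lambda/2<H_\e\le\Lambda$ thus has norm at most $C\Lambda^{(\gamma-2)/4}\|w\|_2$. The part with $H_\e>1/\e$ has $H^1$ norm at most $C\e^{1/2}\|w\|_{L^2}$. By Sobolev's inequality it contributes $C\e^{(2-\gamma)/4}\|w\|_2$. For $\gamma<2$, dyadic summation finishes the proof.

For $\gamma=2$, let $u=B^+_\e1_{(0,1/\e]}(H_\e)w$. Using \eqref{least}, Lemma \ref{Lgamma} and the $H^2$ bound in each fibre, we get
\[
\int\dist(\xi,\cZ)\langle\xi\rangle^4|\hat u|^2\,d\xi\le C\e\|w\|_{L^2}^2 .
\]
Split each $\mathbb B+l$ according to the nearest point of $\cZ$, apply the embedding $\dot H^{1/2}\subset L^4$ centred at that point, and sum over $l$. This gives $\|u\|_4\le C\|w\|_2$. The proof for $B_\e^-$ is the same.
\end{proof}

By duality, $B_\e^+$ is also uniformly bounded from $\|\cdot\|_{4/3}$ to $\|\cdot\|_2$. Therefore
\begin{equation}\label{mu}
0<\mu_\e:=\sup\{\langle K_\e f,f\rangle:\|f\|_{4/3}=1\}\le C .
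\end{equation}

\section{Generalized coupled-mode equations}\label{S4}

Fix any sequence $\e_n\to0$ and write $K_n=K_{\e_n}$, etc. To avoid repeated extraction of subsequences, we take all limits in $n$ along a fixed free ultrafilter. Statements about $n$ are meant on a set of the ultrafilter, and sequences that agree on such a set are identified. Then every sequence in a compact set converges. Any countable collection of such limits holds along an ordinary subsequence.

\begin{definition}
A {\em frame} is a sequence $(T_n,x_n)$, where $x_n\in2\pi\Z^2$ and $T_n$ are real $2\times2$ matrices with $T_n\to0$ and $|\det T_n|=\e_n^\gamma$. Its slow variable is $y=T_n(x-x_n)$. Two frames are {\em equivalent} if $T_n'T_n^{-1}$ and $T_n(x_n-x_n')$ are bounded. We select one frame in each class.
\end{definition}

\begin{lemma}\label{Lsymbol}
Let $\kappa_n\to k_0$ and $E_\kappa=\ker(L_0(k_0)-\omega_0)$. In every frame the limit
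\[
R_\kappa(p)=\lim K_n(\kappa_n+T_n^tp)
\]
exists in operator norm, locally uniformly outside the zero set of a nonzero polynomial. It is a bounded Hermitian rational matrix function on $E_\kappa$, extended by zero. Its degree is bounded in terms of $V_0$ and $\omega_0$. If $\dim E_\kappa=1$, then $R_\kappa=0$ or $1/R_\kappa$ is a polynomial.
\end{lemma}

\begin{proof}
By \eqref{schur2} we may assume $k_0\in\cZ$ and consider $\e M^{-1}$. By Proposition \ref{PFK}, $\det M(k,0)$ does not vanish identically on any line through $k_0$. By compactness there are $d$ and $c>0$ such that
\[
\max_{i\le d}|(e\cdot\nabla_k)^i\det M(k,\e)|\ge c
\]
for all unit vectors $e$ and all $(k,\e)$ near $(k_0,0)$.

Let $P_n$ and $Q_n$ be the Taylor polynomials of degree $d$ in $p$ of $\det M$ and of $\e_n\operatorname{adj}M$, both evaluated at $(\kappa_n+T_n^tp,\e_n)$. Taking $p$ in the direction most stretched by $T_n^t$ shows that $\|P_n\|\ge c\|T_n\|^d$. Both remainders are $O(\|T_n\|^{d+1})=o(\|P_n\|)$, locally uniformly in $p$. Since $|\e\operatorname{adj}M|\le C|\det M|$, the polynomials $Q_n/\|P_n\|$ are bounded. Hence $P_n/\|P_n\|\to P\ne0$, $Q_n/\|P_n\|\to Q$ and $R_\kappa=Q/P$.
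\end{proof}

In a given frame, a shift of $\kappa_n$ by $T_n^tO(1)$ can be absorbed in the envelope. In the vector space of bounded sequences in $\R^2$, we therefore choose a complement $\mathcal C$ of the subspace $\{\kappa:T_n^{-t}\kappa_n=O(1)\}$. We choose it to contain the constant sequences, which is possible since $T_n\to0$. The elements of $\mathcal C$ are the {\em carriers}. Each nonzero carrier satisfies $|T_n^{-t}\kappa_n|\to\infty$. A {\em mode} is a class in $\mathcal C/\Z^2$ with $R_\kappa\not\equiv0$. We represent it by the carrier whose limit is in $\mathbb B$.

\begin{lemma}\label{Lfinite}
The number of modes for which $R_\kappa$ has a nonzero positive part is bounded independently of the frame. If $\gamma_-\ge\gamma$, so is the number of all modes.
\end{lemma}

\begin{proof}
Let $\Sigma(T,t,r)$ be the set of centres of closed discs of radius $r$ contained in $T^{-t}S_t^+$. These sets form a definable family. Let $N_0$ be its constant from Proposition \ref{Pomin}.

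Suppose that $N_0+1$ modes have a positive part. By Lemma \ref{Lsymbol} and \eqref{least}, there are $r,\Lambda>0$ such that $\Sigma_n=\Sigma(T_n,\Lambda\e_n,r)$ contains $N_0+1$ points whose mutual distances tend to infinity. Two of them lie in one component. Hence one of the convex arcs in $\partial\Sigma_n$ has length tending to infinity. Its total turning is at most $\pi$, so for any fixed $\ell$ it contains subarcs of length $2\ell$ whose turning tends to zero. The $r$-neighbourhood of such a subarc contains a rectangle $\ell\times r$. Thus $\ell r\e_n^\gamma\le a_+(\Lambda\e_n)\le C\Lambda^\gamma\e_n^\gamma$, which is false for large $\ell$. If $\gamma_-\ge\gamma$, the same argument applies to the negative parts.
\end{proof}

The {\em coupled-mode equations} of a frame are the following system for amplitudes $A_\kappa:\R^2\to E_\kappa$, indexed by the modes:
\begin{equation}\label{CME}
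\hat A_\kappa(p)=R_\kappa(p)\hat N_\kappa(p),\qquad
N_\kappa=\Pi_\kappa\sum_{l\in\Z^2}\ \sum_{\kappa^1-\kappa^2+\kappa^3=\kappa+l}e^{il\cdot x}A_{\kappa^1}\bar A_{\kappa^2}A_{\kappa^3}.
\end{equation}
Here $A_\kappa=A_\kappa(y;x)$ is periodic in $x$, the hat is the Fourier transform in $y$, and $\Pi_\kappa$ projects onto $E_\kappa$. The system has constant coefficients in $y$. It is finite if $\gamma_-\ge\gamma$, in particular at every edge of an open gap.

\begin{example}\label{Ereg}
Call the problem {\em regular} if $\omega_0$ is a simple eigenvalue with a non-singular Hessian at each point $k_j\in\cZ\cap\mathbb B$. Then $\gamma=1\le\gamma_-$. By \eqref{least}, a mode requires $\|T_n\|+|\kappa_n-k_j|=O(\sqrt{\e_n})$ for some $j$. So we may take $T_n=\sqrt{\e_n}\,I$, and the modes are the constants $k_j$.

Let $\Phi_j$ be the normalized Bloch wave at $k_j$, and let $\beta_j$ be the mean of $V_1|\Phi_j|^2$. Writing the amplitudes as scalars $A_j$, system \eqref{CME} becomes
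\begin{equation}\label{regCME}
P_j(-i\nabla_y)A_j=N_j,\qquad P_j(p)=-\sigma\big(\tfrac12p\cdot\lambda''(k_j)p+\beta_j-\Omega\big),
\end{equation}
where $\lambda$ is the band through $(k_j,\omega_0)$. The Hessians are definite and $|P_j|\ge c_0$. By elliptic regularity, solutions in $L^2\cap L^4$ belong to every $H^s$.

In \cite{DPS} the points $k_j$ are $(0,\frac12)$, $(\frac12,0)$, $(\frac12,\frac12)$. Then \eqref{regCME} is, up to normalization, the differential coupled-mode system of that paper. First-order perturbation theory gives \eqref{G} when $\Omega$ is inside the gap of that system.
\end{example}

We now put all frames into one function space, which also gives a meaning to \eqref{CME} when there are infinitely many modes. For each frame let $G$ be the compact dual of the discrete group $\mathcal C$, with Haar probability measure and characters $e_\kappa$. We view periodic functions as functions on $G$ by identifying $e^{il\cdot x}$ with $e_l$. Then $L^2(G)=\bigoplus_{\kappa\in\mathcal C/\Z^2}e_\kappa L^2_{\rm per}$. Let $Y$ be the disjoint union of the spaces $\R^2\times G$ over all selected frames. The multipliers $R_\kappa(-i\nabla_y)$ define a bounded self-adjoint operator $K$ on $L^2(Y)$. Put $B^\pm=\max(\pm K,0)^{1/2}$.

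An {\em elementary} function on $Y$ is a finite sum of terms $A(y)e_\kappa$ with $\hat A\in C_c^\infty$, each living on one frame. Elementary functions form an algebra, which is dense in $L^r(Y)$ for $r<\infty$. Define
\[
\iota_n(Ae_\kappa)=A(T_n(x-x_n))\,e^{i\kappa_n\cdot(x-x_n)} .
\]
Within one frame, $\iota_n$ preserves products and complex conjugation. Products of terms from different frames tend to zero in every $\|\cdot\|_r$ with $r<\infty$, because bounded sets in two inequivalent slow variables overlap in measure $o(\e_n^{-\gamma})$. The Riemann--Lebesgue lemma gives $\e_n^\gamma\int\iota_n\Psi\to\int_Y\Psi$. Hence $\|\iota_n\Psi\|_r\to\|\Psi\|_{L^r(Y)}$ for $r=2,4$. The same holds for $r=4/3$, since on bounded sets $|z|^{4/3}$ can be approximated within $\eta|z|$ by polynomials in $|z|^2$.

For $r\in\{4/3,2,4\}$ we write {\em $u_n\to U$ in $L^r$} if $\lim_n\|u_n-\iota_n\Psi\|_r$ tends to zero as the elementary function $\Psi$ tends to $U$ in $L^r(Y)$. By a diagonal argument, every $U\in L^r(Y)$ is such a limit. For a finite sum $U=\sum e_\kappa A_\kappa$ on one frame, with $A_\kappa\in L^r(\R^2;E_\kappa)$, this convergence means simply that $\|u_n-\iota_nU\|_r\to0$, where
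\begin{equation}\label{packet}
\iota_nU=\sum_\kappa A_\kappa(T_n(x-x_n);x)\,e^{i\kappa_n\cdot(x-x_n)} .
\end{equation}

A sequence bounded in $\|\cdot\|_r$ has a {\em weak limit} $U\in L^r(Y)$, defined by $\langle u_n,\iota_n\Psi\rangle\to\langle U,\Psi\rangle$. It satisfies $\|U\|_{L^r}\le\lim\|u_n\|_r$. By uniform convexity, equality implies $u_n\to U$. By H\"older's inequality, pairings of weakly and strongly convergent sequences converge, and so do cubic products of sequences converging in $L^4$.

\begin{lemma}\label{Lint}
(i) If $\zeta$ is continuous, $\zeta(0)=0$ and $w_n\to W$ in $L^2$, then $\zeta(K_n)w_n\to\zeta(K)W$ in $L^2$.

(ii) If $\Psi$ is elementary, then $B_n^\pm\iota_n\Psi\to B^\pm\Psi$ in $L^4$.

(iii) $B^+$ is bounded from $L^2(Y)$ to $L^4(Y)$ and from $L^{4/3}(Y)$ to $L^2(Y)$. Between these spaces, $w_n\to W$ implies $B_n^+w_n\to B^+W$. The same holds for $B^-$ if $\gamma_-\ge\gamma$.
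\end{lemma}

\begin{proof}
Let $\Psi=Ae_\kappa$. The Bloch--Plancherel identity shows that $v_n=\zeta(K_n)\iota_n\Psi-\iota_n\zeta(K)\Psi$ satisfies
\[
\|v_n\|_2^2\le C\int|\hat A(p)|^2\,\big\|\zeta(K_n(\kappa_n+T_n^tp))-\zeta(R_\kappa(p))\big\|^2dp\to0 .
\]
This proves (i) by density. In case (ii), $\e_n^{\gamma/2}\|v_n\|_{H^1}$ is bounded, and the support of $\hat v_n$ has measure $O(\e_n^\gamma)$ in each unit square. The Hausdorff--Young and H\"older inequalities give $\|v_n\|_4\le C\e_n^{\gamma/2}\|v_n\|_{H^{3/4}}$, which tends to zero by interpolation. Part (iii) follows from (i), (ii), Lemma \ref{LB} and density.
\end{proof}

For $F\in L^{4/3}(Y)$, the projection of $F$ onto $e_\kappa E_\kappa$ has a Fourier transform in $L^4$. So $KF$ and $B^\pm F$ are defined mode by mode. The relation $B^\pm F=W\in L^2(Y)$ is equivalent to $\langle W,\Psi\rangle=\langle F,B^\pm\Psi\rangle$ for all elementary $\Psi$.

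\begin{definition}
A {\em solution} of the coupled-mode equations of a frame is a function $U=\sum e_\kappa A_\kappa$ in $L^2\cap L^4(\R^2\times G)$ such that $U=KN(U)$ and $B^\pm N(U)\in L^2$.
\end{definition}

The equation $U=KN(U)$ is \eqref{CME}. The last condition says that the energy is finite. It is automatic if $\gamma_-\ge\gamma$.

\begin{lemma}\label{Lenergy}
Let $F\in L^{4/3}(Y)$, $W^\pm=\pm B^\pm F\in L^2(Y)$ and $U^\pm=B^\pm W^\pm\in L^4(Y)$. Then, with $\mu=\lim\mu_{\e_n}$,
\[
\|W^\pm\|_{L^2}^2=\pm\langle F,U^\pm\rangle,\qquad\|W^+\|_{L^2}^2-\|W^-\|_{L^2}^2\le\mu\|F\|_{L^{4/3}}^2 .
\]
In particular, every nonzero solution satisfies $\mu\|U\|_{L^4}^2\ge1$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the multiplier $\chi(\delta p)\,|\mathcal F\cap(\mathcal F+\kappa)|/|\mathcal F|$ on finitely many frames, and zero on the others. Here $\chi\in C_c^\infty$ is real, $\chi(0)=1$, and $\mathcal F\subset\mathcal C/\Z^2$ is finite. These Fej\'er means are convolutions with measures of bounded mass, and they commute with $K$. They tend strongly to the identity in each $L^r(Y)$ when $\delta\to0$, the set of frames grows, and $\mathcal F$ runs through F\o lner sets.

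Parseval's formula gives $\langle W^\pm,\Theta W^\pm\rangle=\pm\langle F,\Theta U^\pm\rangle$, and the identities follow as $\Theta\to1$. By \eqref{mu} and Lemma \ref{Lint}(i), the inequality holds for elementary $F$. Apply it to $\Theta\Psi_i$, where $\Psi_i\to F$ in $L^{4/3}$. By Hausdorff--Young, $B^\pm\Theta\Psi_i\to\pm\Theta W^\pm$ in $L^2$. Now let $\Theta\to1$.

For a solution, take $F=N(U)$. Then $U^+\in L^4$ by Lemma \ref{Lint}(iii), and $U^-=U-U^+\in L^4$. We obtain $\|U\|_{L^4}^4\le\mu\|U\|_{L^4}^6$.
\end{proof}

\section{Approximation and existence of gap solitons}\label{S5}

The next lemma shows that the frames capture every loss of compactness at bounded energies.

\begin{lemma}\label{Lcomp}
Let $\|w_n\|_2\le C$, with weak limit $W$. If $\zeta$ is continuous and vanishes on $(-\infty,\delta]$ for some $\delta>0$, then $\zeta(K_n)w_n\to\zeta(K)W$ in $L^4$. If $\gamma_-\ge\gamma$, it suffices that $\zeta$ vanishes near $0$.
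\end{lemma}

\begin{proof}
Lemma \ref{Lint} gives the claim for strongly convergent sequences, so we may assume $W=0$. Then $v_n=\zeta(K_n)w_n$ has weak limit zero. The norm $\e_n^{\gamma/2}\|v_n\|_{H^2}$ is bounded, and $\hat v_n$ is supported in $S^+_{C\e_n}+\Z^2$.

Suppose that $\lim\|v_n\|_4>0$. As in Lemma \ref{LB}, the squares $\mathbb B+l$ with large $|l|$ contribute uniformly little. So one cell, translated by a fixed $l$, has a contribution bounded below. Apply \eqref{r2} there, with $F=c\e_n^{\gamma/2}\hat v_n$, $a=C\e_n^\gamma$ and small $\eta$. We find caps $D_n$ and points $x_n$ such that
\begin{equation}\label{conc}
\Big|\int_{D_n}e^{ix_n\cdot\xi}\,\hat v_n(\xi)\,d\xi\Big|\ge c .
\end{equation}
In particular $|D_n|\ge c\e_n^\gamma$. Write $D_n=\xi_n+T_n^tD_n'$, where $\xi_n\in D_n$, $|\det T_n|=\e_n^\gamma$, and $D_n'$ lies in a fixed square. Cells are connected and $S^+_t$ shrinks to a finite set, so $\operatorname{diam}D_n\to0$. Since $|D_n'|\ge c$, this forces $T_n\to0$.

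Each line meets $D_n'$ in at most $N_0$ intervals. Hence the functions $1_{D_n'}$ have uniformly bounded variation and converge in $L^2$. Consider
\[
\psi_n(x)=e^{i\xi_n\cdot(x-x_n)}\,(1_{D_n'})^\vee(T_n(x-x_n)).
\]
Round $x_n$ to the lattice, pass to the selected equivalent frame, and replace $\xi_n$ by its component in $\mathcal C$. This changes the envelope only by convergent affine maps, modulations and phases. So $\psi_n$ converges strongly in $L^2$, and $\langle v_n,\psi_n\rangle\to0$. This contradicts \eqref{conc}. If $\gamma_-\ge\gamma$, the same proof applies to $-K_n$.
\end{proof}

We can now state the first main result.

\begin{theorem}\label{T1}
Let $V_0,V_1$ be real, bounded and periodic, let \eqref{G} hold, and let $\gamma<\infty$. Let $u_n\in H^1$ be nonzero solutions of \eqref{eq} with $\e=\e_n$ and $\|u_n\|_4\le C$. If $\gamma=2$, assume also that $\|u_n\|_\infty\le C$. Then there are finitely many inequivalent frames, and nonzero solutions $U^1,\dots,U^m$ of their coupled-mode equations, $m\ge1$, such that
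\[
u_n\to U^1+\dots+U^m\quad\text{in }L^2\text{ and in }L^4 .
\]
If $\gamma_-\ge\gamma$, the systems are finite, and $\|u_n-\sum_i\iota_nU^i\|_r\to0$ for $r=2,4$, with the wave packets \eqref{packet}.
\end{theorem}

\begin{proof}
Put $f_n=N(u_n)$, $w_n^\pm=\pm B_n^\pm f_n$ and $u_n^\pm=B_n^\pm w_n^\pm$. Then $u_n=u_n^++u_n^-$ and
\[
\|u_n\|_4^4=\|w_n^+\|_2^2-\|w_n^-\|_2^2 .
\]
By Lemma \ref{LB}, $w_n^+$ is bounded in $\|\cdot\|_2$, and hence so is $w_n^-$. Let $F$, $W^\pm$, $U^\pm$ and $U$ be the weak limits of $f_n$, $w_n^\pm$, $u_n^\pm$ and $u_n$. Lemma \ref{Lint} gives $W^\pm=\pm B^\pm F$ and $U^\pm=B^\pm W^\pm$. Both $U$ and $U^+$ are in $L^4$, and so is $U^-$.

We claim that $u_n^+\to U^+$ in $L^4$. By Lemma \ref{Lcomp}, it suffices to show that the part of $u_n^+$ cut off to $H_n\ge\Lambda$ is uniformly small in $\|\cdot\|_4$ for large $\Lambda$. For $\gamma<2$ this is Lemma \ref{LB}. For $\gamma=2$, $\|f_n\|_2$ is bounded. Then $\|1_{[\Lambda,\infty)}(H_n)w_n^+\|_2\le C\Lambda^{-1/2}$, and Lemma \ref{LB} applies again.

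By the claim and Lemma \ref{Lenergy}, $\|w_n^+\|_2^2=\langle f_n,u_n^+\rangle\to\langle F,U^+\rangle=\|W^+\|_{L^2}^2$. No compactness is needed for $u_n^-$, because
\begin{align*}
\lim\|u_n\|_4^4&=\|W^+\|_{L^2}^2-\lim\|w_n^-\|_2^2\le\|W^+\|_{L^2}^2-\|W^-\|_{L^2}^2\\
&=\langle F,U\rangle\le\|F\|_{L^{4/3}}\|U\|_{L^4}\le\lim\|u_n\|_4^4 .
\end{align*}
So equality holds throughout. The common value is positive, since by \eqref{mu}
\begin{equation}\label{lower}
\|u\|_4^4=\langle K_\e N(u),N(u)\rangle\le\mu_\e\|u\|_4^6
\end{equation}
for every solution $u$ of \eqref{eq}. It follows that the norms of $w_n^\pm$, $f_n$ and $u_n$ converge to those of their weak limits. Hence $w_n^\pm\to W^\pm$ in $L^2$, $u_n\to U$ in $L^4$, and $F=N(U)$. Lemma \ref{Lint}(i) gives $u_n\to U$ in $L^2$.

Finally, $U=KN(U)$, so the restriction of $U$ to each frame is a solution. By Lemma \ref{Lenergy} and \eqref{mu}, only finitely many of these restrictions are nonzero.
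\end{proof}

The action of a solution of \eqref{eq} is $\frac14\|u\|_4^4$. We call a nonzero solution of least action a {\em ground state}. The second main result needs no information about the coupled-mode equations.

\begin{theorem}\label{T2}
Let $V_0,V_1$ be real, bounded and periodic, let \eqref{G} hold, and let $\gamma<2$. Then \eqref{stat} has ground states for all small $\e$, and they satisfy
\[
\int_{\R^2}|\phi|^2dx\asymp\e^{1-\gamma},\qquad\int_{\R^2}|\phi|^4dx\asymp\e^{2-\gamma}.
\]
For every sequence of ground states with $\e_n\to0$, Theorem \ref{T1} holds with $m=1$. The limit $U^1$ has the least $L^4$ norm among the nonzero solutions of the coupled-mode equations of all frames.
\end{theorem}

\begin{proof}
First fix $\e$. By Ekeland's principle, \eqref{mu} has a maximizing sequence with $K_\e f_i-\mu_\e|f_i|^{-2/3}f_i\to0$ in $L^4(\R^2)$. The functions $z_i=\mu_\e^{-3/2}K_\e f_i$ are bounded in $H^1$. They satisfy $\|z_i\|_4^2\to1/\mu_\e$ and $H_\e z_i-N(z_i)\to0$ in $L^{4/3}(\R^2)$. A bounded sequence in $H^1$ that does not vanish in $L^4$ has a nonzero weak limit point after lattice translations \cite{Li}. This limit is a solution with $\|u\|_4^2\le1/\mu_\e$. By \eqref{lower}, it is a ground state, and all ground states have $\|u\|_4^2=1/\mu_\e$.

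Now let $\e_n\to0$. The set $S^+_{\e_n}$ contains a parallelogram $\xi_n+T_n^t[-c,c]^2$ with $|\det T_n|=\e_n^\gamma$, and necessarily $T_n\to0$. On this parallelogram, $K_n(k)$ has an eigenvalue bounded below by a positive constant, by \eqref{least}. So the selected frame equivalent to $(T_n,0)$ has a mode with a positive part. Hence $\langle K\Psi,\Psi\rangle>0$ for some elementary $\Psi$, and $\mu>0$ by Lemma \ref{Lint}(i).

Theorem \ref{T1} therefore applies to ground states, and $\sum_i\|U^i\|_{L^4}^4=\mu^{-2}$. Lemma \ref{Lenergy} gives $m=1$ and the minimality of $U^1$. Both $\|u_n\|_2$ and $\|u_n\|_4$ have positive finite limits. Since the sequence was arbitrary, the two-sided bounds follow.
\end{proof}

\begin{remark}
It is asked in \cite[Section 6]{DPS} whether the three-mode system of that paper has solitons with all components nonzero. It has none for $\Omega$ inside the gap. In that system $\operatorname{Re}(\bar A_jN_j)\ge0$ for each $j$, because $2|A_i|^2|A_j|^2+\operatorname{Re}(A_i^2\bar A_j^2)\ge0$. Testing \eqref{regCME} with $A_j$ shows that $A_j=0$ whenever $P_j<0$, and $P_3$ has the sign opposite to that of $P_1$ and $P_2$.
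\end{remark}

\section{Persistence of non-degenerate solutions}\label{S6}

We now start from a given envelope. Let $\gamma_-\ge\gamma$, and fix a frame $(T_n,0)$ with modes $\kappa^1,\dots,\kappa^J$. System \eqref{CME} is invariant under translations of $y$. It is also invariant under the rotations $A_{\kappa^j}\mapsto e^{i\theta_j}A_{\kappa^j}$ such that
\[
\theta_i-\theta_j+\theta_l-\theta_m\in2\pi\Z\quad\text{whenever}\quad\kappa^i-\kappa^j+\kappa^l-\kappa^m\in\Z^2 .
\]
These rotations form a compact group. Let $q$ be its number of components and $\cG$ its identity component. In \cite{DPS}, $\cG$ consists of the common phase rotations.

\begin{definition}
A nonzero solution $U_*$ with amplitudes in every $H^s$ is {\em non-degenerate} if every solution $U'\in L^2\cap L^4$ of $U'=KN'(U_*)U'$ is tangent to the orbit $\cM$ of $U_*$ under $\R^2\times\cG$.
\end{definition}

\begin{theorem}\label{T3}
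Let $\gamma_-\ge\gamma$ and let $U_*$ be non-degenerate. Then there are $\theta\in\cG$ and solutions $u_n$ of \eqref{eq} with $\e=\e_n$ such that $\|u_n-\iota_n(\theta U_*)\|_r\to0$ for $r=2,4$.
\end{theorem}

\begin{proof}
Put $B_n=B_n^++B_n^-$, $B=B^++B^-$ and $J_n=\operatorname{sign}K_n$. On $L^2$, viewed as a real Hilbert space, consider
\[
\mathcal I_n(w)=\tfrac12\langle J_nw,w\rangle-\tfrac14\|B_nw\|_4^4 .
\]
A critical point $w$ gives the solution $u=B_nw$. By Lemma \ref{LB}, $\mathcal I_n''$ is bounded and Lipschitz on bounded sets, uniformly in $n$.

Choose generators $X_i$ of $\R^2\times\cG$ that give a basis of each tangent space of $\cM$. For $U\in\cM$ put
\[
z_n(U)=J_nB_nN(\iota_nU),\qquad\tau_{i,n}=X_iz_n .
\]
The first and second derivatives of $z_n$ along the $X_i$ are uniformly bounded. Translation of $x$ by $l\in2\pi q\Z^2$ preserves $\mathcal I_n$. It acts on $\iota_nU$ through the shift $T_nl$ and the phases $(\kappa^j_n\cdot l)_j$, which lie in $\cG$. Modulo these translations, $U$ ranges over a fixed compact subset of $\cM$. It is therefore enough to check uniform estimates along convergent sequences of points of $\cM$, whose limit we again call $U$.

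Lemma \ref{Lint} and the equation $U=KN(U)$ give
\[
\delta_n:=\sup_{U\in\cM}\max_{r=2,4}\|K_nN(\iota_nU)-\iota_nU\|_r\to0 .
\]
Since $\mathcal I_n'(z_n)=B_n[N(\iota_nU)-N(B_nz_n)]$, we have $\|\mathcal I_n'(z_n)\|_2\le C\delta_n$. In the same way,
\[
\tau_{i,n}\to\tau_i:=(B^+-B^-)N'(U)X_iU,\qquad B\tau_i=X_iU,\qquad\|\mathcal I_n''(z_n)\tau_{i,n}\|_2\to0 .
\]
In particular, the Gram matrix of the $\tau_{i,n}$ is uniformly invertible.

We claim that the compression of $\mathcal I_n''(z_n)$ to $\{\tau_{i,n}\}^\perp$ is uniformly invertible. Otherwise there are unit vectors $w_n\perp\tau_{i,n}$ on which it tends to zero. By the symmetry of $\mathcal I_n''$ and the last display, $\mathcal I_n''(z_n)w_n\to0$. That is,
\[
w_n=J_nB_nN'(\iota_nU)B_nw_n+o(1).
\]
Let $W$ be the weak limit of $w_n$ and let $U'=BW$. Write $B_n$ as $\zeta(K_n)$, with $\zeta$ vanishing near $0$, plus an operator of arbitrarily small norm on $L^2$. Since $|\iota_nU|^2$ is bounded in $\|\cdot\|_4$, Lemma \ref{Lcomp} shows that $N'(\iota_nU)B_nw_n\to N'(U)U'$ in $L^{4/3}$. Thus $w_n\to W=(B^+-B^-)N'(U)U'$ strongly, and $U'=KN'(U)U'$. By non-degeneracy, $W$ is a combination of the $\tau_i$. But $W$ is a unit vector orthogonal to them. This proves the claim.

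The Implicit Function Theorem gives a unique small $v_n(U)\perp\tau_{i,n}$ such that
\[
\mathcal I_n'(z_n+v_n)=\sum_ic_i\tau_{i,n},\qquad\|v_n\|_2\le C\delta_n .
\]
It is $C^1$ in $U$. By uniqueness, the function $U\mapsto\mathcal I_n(z_n+v_n)$ is invariant under the translations above, so it attains its maximum on $\cM$. At a maximum point, for every $j$,
\[
0=\sum_ic_i\langle\tau_{i,n},\tau_{j,n}+X_jv_n\rangle=\sum_ic_i\big(\langle\tau_{i,n},\tau_{j,n}\rangle-\langle X_j\tau_{i,n},v_n\rangle\big).
\]
The matrix of this system is invertible, so all $c_i$ vanish and $u_n=B_n(z_n+v_n)$ is a solution. After a lattice translation, the maximum point is $\theta_nU_*$ shifted by $O(\|T_n\|)$. Hence
\begin{equation}\label{quant}
\|u_n-\iota_n(\theta_nU_*)\|_r\le C(\delta_n+\|T_n\|),\qquad r=2,4 .
\end{equation}
Take $\theta=\lim\theta_n$.
\end{proof}

In the regular case the error can be determined exactly. The next theorem improves the approximation result of \cite[Theorems 2 and 3, Corollary 3]{DPS}.

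\begin{theorem}\label{T4}
Let the problem be regular and let $(A_j)$ be a non-degenerate solution of \eqref{regCME}. For every small $\e>0$ there are a gap soliton $\phi$ and $\theta=\theta(\e)\in\cG$ such that
\begin{equation}\label{sharp}
\Big\|\phi-\sqrt\e\sum_je^{i\theta_j}A_j(\sqrt\e\,x)\Phi_j(x)\Big\|_\infty\le C\e .
\end{equation}
If $\cG$ consists of the common phase rotations, one can take $\theta=0$. If $V_0$ is not constant, the left side is at least $c\e$ for every gap soliton $\phi$, every $\theta$ and all small $\e$.
\end{theorem}

\begin{proof}
For $\sqrt\e|p|\le c$ we have $\e^{-1}M(k_j+\sqrt\e p,\e)=P_j(p)+O(\sqrt\e\langle p\rangle^3)$. Both $\e/M$ and $1/P_j$ are bounded. So \eqref{schur2} gives, for each constant $\kappa\in\R^2$,
\[
\|K_\e(\kappa+\sqrt\e p)-R_\kappa(p)\|_{L^2_{\rm per}\to L^\infty}\le C\sqrt\e\langle p\rangle^3 .
\]
For $\sqrt\e|p|>c$ this bound is trivial.

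Write $\iota_\e$ for the map \eqref{packet} with $y=\sqrt\e x$. The function $N(\iota_\e U)$ is a finite sum of terms $F(\sqrt\e x)e^{i\kappa\cdot x}\rho(x)$, with $\rho$ bounded and periodic and $F$ in every $H^s$. Applying $R_\kappa$ to each term returns $\iota_\e U$. Integration in $p$ therefore gives
\begin{equation}\label{res}
\|K_\e N(\iota_\e U)-\iota_\e U\|_r\le C\sqrt\e
\end{equation}
for $r=\infty$. For $r=2$, use the Bloch--Plancherel identity on each square $\sqrt\e p\in l+[-\frac12,\frac12]^2$ and sum over $l$. Interpolation gives $r=4$. So the right side of \eqref{quant} is $O(\sqrt\e)$.

Next let $\Pi_\Lambda=1_{[\Lambda,2\Lambda)}(|H_\e|)$, $\Lambda\ge c_0$. Then $\|\Pi_\Lambda u\|_\infty\le C\Lambda^{1/2}\|u\|_2$. For $\Lambda\e\le1$ this follows from $|S_t^\pm|\le Ct$, the $H^2$ bound and Cauchy--Schwarz. For $\Lambda\e>1$ it follows from $\|v\|_\infty^2\le C\|v\|_{L^2}\|v\|_{H^2}$. By interpolation and duality, $\|K_\e\Pi_\Lambda f\|_\infty\le C\Lambda^{-1/4}\|f\|_{4/3}$. Summing over dyadic $\Lambda$, we get
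\begin{equation}\label{Linf}
\|K_\e f\|_\infty\le C\|f\|_{4/3}.
\end{equation}
Apply \eqref{Linf} to $f=N(u)-N(\iota_\e U)$ with $U=\theta U_*$, and use \eqref{quant} and \eqref{res}. This gives $\|u-\iota_\e U\|_\infty\le C\sqrt\e$, which is \eqref{sharp}. The bound holds on a subsequence of every sequence $\e_n\to0$, hence for all small $\e$.

For the lower bound, suppose that $\|u-\iota_\e U\|_\infty=o(\sqrt\e)$ along a sequence. By \eqref{eq}, $(L_0-\omega_0)u=O(\e)$ uniformly. Thus
\[
\e^{-1/2}(L_0-\omega_0)(u-\iota_\e U)=2\sum_je^{i\theta_j}\nabla A_j(\sqrt\e x)\cdot\nabla\Phi_j(x)+O(\sqrt\e).
\]
Fix $y$, translate by lattice points near $y/\sqrt\e$, and pass to the limit in distributions. We obtain $\sum_jc_j\nabla A_j(y)\cdot\nabla\Phi_j=0$ with $|c_j|=1$. The terms have different quasi-momenta, so each vanishes. Since $V_0$ is not constant, neither is $\Phi_j$. Hence $v\cdot\nabla A_j\equiv0$ for some $v\in\mathbb C^2\setminus\{0\}$. Then $\hat A_j$ is supported on a null set, and all $A_j$ vanish. This is a contradiction.
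\end{proof}

\begin{remark}
Estimates \eqref{res} and \eqref{Linf} do not use non-degeneracy. They show that in the regular case the convergence in Theorems \ref{T1} and \ref{T2} is uniform in $x$.
\end{remark}

\section{A degenerate band edge}\label{S7}

Degenerate edges are known for magnetic and for discrete operators; see \cite{FK}. We construct one for $-\nabla^2+V_0$, as a small super-lattice perturbation of a separable potential.

\begin{lemma}\label{Lex}
There is a smooth periodic $V_0$ with an open gap whose upper end $\omega_0$ is attained only at $k=0$, is a simple eigenvalue there, and satisfies $\lambda_{b+1}(k)-\omega_0\asymp k_1^4+k_2^2$ near $0$ in rotated coordinates.
\end{lemma}

\begin{proof}
Let $v(s)=\eta(1-\cos2s)$. Let $[e_0,e_1]$ be the first band of $-\partial_s^2+v$, and let the second band begin at $e_2$. For large $\eta$ the first band is shorter than the first gap, so $2e_1<\omega_0:=e_0+e_2$. Let $\psi>0$ and $\varphi$ be the real normalized eigenfunctions at $e_0$ and $e_2$. They are $\pi$-periodic and $\pi$-antiperiodic, respectively.

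The operator $L_*=-\nabla^2+v(x_1)+v(x_2)$ has the gap $(2e_1,\omega_0)$. For the lattice $2\pi\Z^2$, its upper end is attained only at $k=0$, with eigenfunctions $\Phi_1=\psi(x_1)\varphi(x_2)$ and $\Phi_2=\varphi(x_1)\psi(x_2)$.

For a small real $2\pi$-periodic $\tilde V$, let $M(k)$ be the $2\times2$ Schur complement of $L_*(k)+\tilde V-\omega_0$ in this basis. It is Hermitian and $M(-k)=\overline{M(k)}$. So $M_{11}$, $M_{22}$ and $\det M$ are even, and
\[
M_{12}(k)=M_{12}(0)+i\nu\cdot k+O(|k|^2),\qquad M_{12}(0)\in\R,\quad\nu\in\R^2 .
\]
For $\tilde V=0$, the matrix $M$ is diagonal by $\pi$-periodicity. The quadratic parts $q_1,q_2$ of its entries are positive definite, since one-dimensional gap edges are non-degenerate.

The first variation of $M$ is $\cE^*\tilde V\cE$. For $k=(k_1,0)$ we have $\cE\Phi_i=\Phi_i+ik_1\chi_i+O(k_1^2)$, where $(L_*-\omega_0)\chi_i=2\partial_1\Phi_i$. Hence the differentials of $M_{11}(0)$, $M_{12}(0)$, $M_{22}(0)$ and $\nu_1$ at $\tilde V=0$ are the pairings of $\tilde V$ with
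\[
\Phi_1^2,\qquad\Phi_1\Phi_2,\qquad\Phi_2^2,\qquad\Phi_1\chi_2-\Phi_2\chi_1 .
\]
These four functions are linearly independent. Indeed, $\chi_2=\tilde\varphi(x_1)\psi(x_2)$, where $s\varphi+\tilde\varphi$ is an unbounded solution of the equation for $\varphi$. So $\tilde\varphi(s_0)\ne0$ at a zero $s_0$ of $\varphi$. On the line $x_1=s_0$ the middle two functions vanish, while the outer two are nonzero multiples of the independent functions $\varphi^2$ and $\varphi\psi$. The middle two are independent of each other.

We can therefore choose a smooth $\tilde V$, depending analytically on two small parameters $(t,\nu_1)$ and vanishing with them, such that $M(0)=\operatorname{diag}(0,t)$ and $\nu_1$ has the prescribed value. Then
\[
\det M(k)=D_2(k)+D_4(k)+O(|k|^6),\qquad D_2=t\tilde q_1(k)-(\nu\cdot k)^2,
\]
where the forms $\tilde q_1$ and $D_4$ are close to $q_1$ and $q_1q_2$.

Fix a small $\nu_1>0$. For $0\le t\le\nu_1$ we have $|\nu|=O(\nu_1)$. So $D_2$ takes negative values at $t=0$ and is positive definite at $t=\nu_1$. For some $t\in(0,\nu_1)$ it is positive semidefinite and singular. It has rank one, since it is positive on $\nu^\perp$. For this $t$, in rotated coordinates, $\det M\asymp k_2^2+|k|^4$ on a neighbourhood of $0$ that does not depend on $\nu_1$.

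Thus $\omega_0$ is an eigenvalue of $L_*(k)+\tilde V$ only for $k\in\Z^2$, and it is simple there. The number of eigenvalues below $\omega_0$ is constant on the punctured torus and equals its unperturbed value. These eigenvalues are at most $2e_1+\|\tilde V\|_\infty$. So $\omega_0$ is still the upper end of a gap. By \eqref{schur}, $\lambda_{b+1}-\omega_0\asymp\|M^{-1}\|^{-1}\asymp\det M$ near $0$.
\end{proof}

\begin{example}
Take this potential, with $V_1=0$ and $\sigma=\Omega=-1$. Then $\gamma=3/4$. Up to equivalence, only $T_n=\operatorname{diag}(\e_n^{1/4},\e_n^{1/2})$ carries a mode. The band function is even, so it has no term $k_1^2k_2$, and \eqref{CME} becomes
\[
\alpha_1\partial_{y_1}^4A-\alpha_2\partial_{y_2}^2A+A=\alpha_3|A|^2A,\qquad\alpha_1,\alpha_2,\alpha_3>0 .
\]
By Theorem \ref{T2}, along subsequences and after lattice translations, the ground states are asymptotic to $\sqrt\e A(\e^{1/4}x_1,\e^{1/2}x_2)\Phi(x)$, where $\Phi$ is the Bloch wave at the edge. Their power is $\asymp\e^{1/4}$. In the regular case, by contrast, the power of the ground states stays bounded away from zero.
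\end{example}

\section{Generalizations and open cases}\label{S8}

{\em Conical contact.} For $\gamma=2$ the cubic nonlinearity is critical. Theorems \ref{T1} and \ref{T3} include this case, but Theorem \ref{T2} does not. We have not shown that ground states then have amplitude $O(\sqrt\e)$, or that the coupled-mode equations have a nonzero solution.

{\em A flatter opposite edge.} The case $\gamma_-<\gamma$ can occur only in a gap that closes at $\e=0$, and for at most one sign of $\sigma$. Theorems \ref{T1} and \ref{T2} hold there. Finiteness of the number of modes and persistence are not proved.

{\em Degenerate envelopes and rates.} Theorems \ref{T1} and \ref{T2} allow degenerate envelopes, but we do not claim that every degenerate solution of \eqref{CME} persists. Outside the regular case we give no rate of convergence, and the limit may depend on the subsequence.

{\em Three dimensions.} Proposition \ref{PFK} and Lemma \ref{Lcell} are planar statements. An extension to arbitrary potentials in $\R^3$ would need substitutes for both.

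\end{document}
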